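# A short proof of Metzger's theorem on foliations by spheres of constant expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metzger proved that initial data close to Schwarzschild are foliated near infinity by spheres with $H+P=\mathrm{const}$. We obtain this foliation from a single contraction mapping, under his original hypotheses, which do not bound second derivatives of the metric. The curvature estimates follow, in sharper form, from the Codazzi equation. Uniqueness follows from elementary integral identities. We also show that the uniqueness clause of his main theorem is false as printed. We prove a corrected version that contains the uniqueness theorem in the body of his paper.

## 1. Introduction

Let $(M,g)$ be a connected Riemannian 3-manifold with a symmetric 2-tensor $K$. As in [Me], the data are smooth. Assume that $M$ has one end, with a chart $x$ onto $\{r=|x|>\sigma\}$ in which

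$$
\begin{aligned}
r|g-g^S|+r^2|\nabla^g-\nabla^S|+r^3|\mathrm{Ric}-\mathrm{Ric}^S|&\le \eta r^{-\delta},\\
r^2|K|+r^3|\nabla^gK|&\le \eta r^{-\delta}.
\end{aligned}\tag{1}
$$

Here $g^e$ is the Euclidean metric, $g^S=\phi^4g^e$, $\phi=1+\frac m{2r}$, $m>0$ and $\delta\ge0$.

Surfaces are closed, connected and embedded. We write $\gamma,\nu,A,\mathring A,H,G$ for the induced metric, outer normal, second fundamental form, its trace-free part, mean curvature and Gauss curvature. We put $P=\operatorname{tr}_\Sigma K$ and $r_{\min}=\min_\Sigma r$. A surface is *$\Lambda$-convex* if $|A|^2\le\Lambda\det A$. As in [Me, Theorem 1.1], *convex* means 4-convex.

The sphere $\{r=\lambda\}$ has $g^S$-mean curvature

$$h(\lambda)=\Big(1+\frac m{2\lambda}\Big)^{-3}\Big(\frac2\lambda-\frac m{\lambda^2}\Big).$$

We measure the perturbation beyond radius $s$ by

$$\eta_*(s)=\sup_{r\ge s}\big(r|g-g^S|+r^2|\nabla^g-\nabla^S|+r^2|K|\big)\le 2\eta s^{-\delta}.$$

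**Theorem 1.** *There are absolute constants $\theta_0,c_0,C>0$ with the following property. Suppose (1) holds with $\delta=0$ and $\eta\le\theta_0m$. Then there are $h_0=h_0(m,\sigma)>0$ and a smooth map $F:(0,h_0)\times S^2\to M$ such that:*

*(i) $F(h,\cdot)$ is an embedding onto a convex surface $\Sigma_h$ with $H+P=h$.*

*(ii) The image of $F$ is $M\setminus\bar B$, with $\bar B$ compact and connected.*

*(iii) $F$ is a diffeomorphism onto its image, so the $\Sigma_h$ form a regular foliation.*

*(iv) $\|\nabla\mathring A\|^2_{L^2(\Sigma_h)}+|\Sigma_h|^{-1}\|\mathring A\|^2_{L^2(\Sigma_h)}\le C\eta^2|\Sigma_h|^{-2}$.*

*(v) Let $R$ be the Euclidean area radius of $\Sigma_h$ and $\bar H=h(R)$. Then, pointwise on $\Sigma_h$,*

$$
\begin{aligned}
|r/R-1|+|\nu-\phi^{-2}x/r|&\le C\eta/m,\\
|\mathring A|+|H-\bar H|+R\,|\det A-\bar H^2/4|&\le C\eta R^{-2},\\
|\mathrm{Ric}(\nu,\nu)+2mR^{-3}|+|G-\bar H^2/4-2mR^{-3}|&\le C\eta R^{-3}+Cm^2R^{-4}.
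\end{aligned}
$$

*(vi) For each $\Lambda\ge2$ there is $h_1=h_1(m,\sigma,\Lambda)\in(0,h_0]$ with the following property. Let $\Sigma$ be $\Lambda$-convex, with $H+P=h\in(0,h_1)$ and $r_{\min}\ge h^{-2/3}$. Suppose that $\Sigma$ encloses the origin and*

$$\int_{r_{\min}}^{1/h}\eta_*(s)\,\frac{ds}s\le c_0m,\tag{2}$$

*where the integral is read as $0$ if $r_{\min}\ge1/h$. Then $\Sigma=\Sigma_h$. In particular, the foliation is unique among foliations by such surfaces.*

Replacing $K$ by $-K$ gives the theorem for $H-P$.

### Relation to Metzger's statement

Statement numbers refer to the arXiv version of [Me]. Parts (i)–(v) are parts (i)–(v) of his Theorem 1.1. The bounds in (v) imply the sup-estimates of his Section 4, with better error terms.

His part (vi) asserts that *every* convex surface with $H+P=h$ and $r_{\min}\ge h^{-2/3}$ equals $\Sigma_h$. **That assertion is false.** Section 7 gives data, with $\eta$ arbitrarily small, that carry two different convex foliations of this kind. Our (vi) is the corrected statement:

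- It contains the uniqueness result that Metzger actually proves, his Theorem 6.5. This is checked at the end of Section 6.
- For $\delta=0$, condition (2) holds whenever $h\,r_{\min}\ge \exp(-c_0m/(2\eta))$. Section 7 shows that (2) is optimal up to the value of $c_0$.
- For $\delta>0$ and any $\eta$, the theorem applies after increasing $\sigma$, and (2) is automatic for small $h$. The printed clause then holds for all surfaces enclosing the origin.
- Enclosure is necessary even for $\delta=1$ and $K=0$, because of the nearly round outlying spheres of Brendle and Eichmair [BE].

### Previous proofs

For $K=0$ and $g-g^S=O(r^{-2})$ with four derivatives, the foliation is due to Huisken and Yau [HY], by a curvature flow, and to Ye [Ye], by perturbation. Eichmair and Koerber [EK] gave a short proof for general asymptotically flat metrics, by Lyapunov–Schmidt reduction of the area functional. They assume $K=0$, decay of three derivatives of $g$, and integrable scalar curvature. The proofs in [Ye] and [EK] are the simplest I know, but neither applies under (1).

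Metzger's proof uses a continuity method in the data. It relies on the Simons identity, the Michael–Simon inequality, the De Lellis–Müller theorem, a Stampacchia iteration, an eigenvalue estimate, and uniqueness in exact Schwarzschild. Nerz [Ne] treats $H\pm P$ for more slowly decaying metrics by the same scheme, starting from his constant mean curvature foliation. See [CM] for a 2026 survey.

### What is new

The proof below uses none of the ingredients of Metzger's proof just listed, and no finite-dimensional reduction.

The obstacle to a direct perturbation argument is that differentiating $H$ with respect to the surface produces $\partial^2g$, which (1) does not bound. Our main observation, Lemma 3, is that (1) does control this derivative as a map $W^{1,4}\to W^{-1,4}$. One iteration therefore preserves a ball in $W^{2,4}$ and contracts in $W^{1,4}$. This gives existence, local uniqueness and the foliation property together. To my knowledge, condition (2) and the counterexample are also new.

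Several ideas are borrowed. The ansatz (7) is Ye's moving centre. Bounding in a strong norm and contracting in a weak one is a standard device, as in Kato [Ka]. The Codazzi equation is used as an elliptic system in [Ho] and [CK]. In Section 6, Step 1 quantifies the classical proof of Liebmann's theorem by the Minkowski formulas, and the balancing integral in Step 2 comes from [HY] and [Me].

## 2. Notation and standard facts

Constants $C$ and $O(\cdot)$ are absolute in Sections 2–6. We will choose a small absolute constant $\rho$, and then small absolute constants $\theta_0,\varepsilon_0,c_0$. The constants $C$ do not depend on these choices.

**Scaling.** For $\lambda>\lambda_*:=2\sigma+m/\varepsilon_0$, put

$$y=x/\lambda,\qquad \varepsilon=m/\lambda<\varepsilon_0,\qquad\theta=\eta/m\le\theta_0 .$$

On this range $h'(\lambda)<0$. Unless stated otherwise we use the rescaled data $g_{ij}(\lambda y)$ and $\lambda K_{ij}(\lambda y)$, still called $g$ and $K$. The Schwarzschild metric becomes $g^\varepsilon=\phi^4g^e$ with $\phi=1+\frac{\varepsilon}{2|y|}$. The equation $H+P=h(\lambda)$ becomes

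$$H+P=h_\varepsilon:=(2-\varepsilon)(1+\varepsilon/2)^{-3}=2-4\varepsilon+O(\varepsilon^2).$$

By (1), on the annulus $\frac12\le|y|\le2$,

$$\|g-g^\varepsilon\|_{C^1}+\|\mathrm{Ric}-\mathrm{Ric}^\varepsilon\|_{C^0}+\|K\|_{C^1}\le C\theta\varepsilon.\tag{3}$$

**Curvature formulas.** Let $n,A^e,H^e$ be the Euclidean normal, second fundamental form and mean curvature. Let $\Gamma$ denote the Christoffel symbols of $g$, and $H^\varepsilon$ the mean curvature in $g^\varepsilon$. Then

$$A=\frac{A^e-n_k\Gamma^k}{(g^{ij}n_in_j)^{1/2}},\qquad H^\varepsilon=\phi^{-2}H^e-2\varepsilon\phi^{-3}\frac{y\cdot n}{|y|^3}.\tag{4}$$

From now on $\omega$ denotes a point of the unit sphere $S^2$, and $\nabla,\Delta$ refer to the round metric. For a radial graph $(1+w)\omega$, the function $H^e$ is affine in $\nabla^2w$, with coefficients smooth in $(w,\nabla w)$. If $\|w\|_{C^1}$ is small, then

$$H^e=2-(\Delta+2)w+O\big(\|w\|_{C^1}(|w|+|\nabla w|+|\nabla^2w|)\big).\tag{5}$$

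**Analysis on $S^2$.** Let $\|\cdot\|_{(k)}$ be the norm of $W^{k,4}(S^2)$, where $W^{-1,4}$ is the dual of $W^{1,4/3}$. The space $W^{1,4}\subset C^0$ is an algebra, and composition with a smooth function is Lipschitz on its bounded sets. From $W^{1,4/3}\subset L^2$ and $a\nabla b=\nabla(ab)-b\nabla a$ we get

$$\|f\|_{(-1)}\le C\|f\|_{L^2},\qquad\|a\nabla b\|_{(-1)}\le C\|a\|_{(1)}\|b\|_{(0)}.\tag{6}$$

Split each function as $u=\xi\cdot\omega+v$, with $\xi\in\mathbb R^3$ and $\int_{S^2} v\,\omega=0$. We use two consequences of linear elliptic $L^p$ theory [Ta, Chapter 13].

**(E1)** The operator $Lu=-(\Delta+2)v+6\,\xi\cdot\omega$ is an isomorphism $W^{k,4}\to W^{k-2,4}$ for $k=1,2$. Indeed, the kernel and cokernel of $\Delta+2$ consist of the linear functions.

**(E2)** Symmetric 2-tensors satisfy $\|T\|_{(1)}\le C(\|\operatorname{div}T\|_{(0)}+\|\operatorname{tr}T\|_{(1)})$. Indeed, on trace-free tensors $\operatorname{div}$ is the Cauchy–Riemann operator for quadratic differentials, and $S^2$ has no nonzero holomorphic quadratic differential [Ho].

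## 3. Two estimates

Let $\mathcal B=\{u:\|u\|_{(2)}\le\rho\}$. To $u=\xi\cdot\omega+v\in\mathcal B$ we associate the embedding

$$X=\xi+(1+\varepsilon v)\,\omega.\tag{7}$$

Geometric quantities of $X$ are regarded as functions on $S^2$. Put

$$\Phi(\varepsilon,u)=\frac{H^\varepsilon(X)-h_\varepsilon}{\varepsilon},\qquad\mathcal E_\lambda(X)=(H+P-H^\varepsilon)(X).$$

The equation to be solved is

$$N(\lambda,u):=\Phi(\varepsilon,u)+\varepsilon^{-1}\mathcal E_\lambda(X)=0.$$

Both $H$ and $H^\varepsilon$ are affine in $\nabla^2X$, with coefficients smooth in $(\lambda,\omega,X,\nabla X)$, and $P$ is of first order. So $N$ and $\mathcal E_\lambda$ are smooth maps $W^{k+2,4}\to W^{k,4}$ for every $k\ge0$, and depend smoothly on $\lambda$.

**Lemma 2 (the Schwarzschild term).** *We have $\Phi(\varepsilon,0)=0$. For $u\in\mathcal B$ and $k=1,2$,*

$$\|(D_u\Phi-L)\dot u\|_{(k-2)}\le C(\varepsilon+\rho)\|\dot u\|_{(k)},\qquad\|\partial_\varepsilon\Phi\|_{(0)}\le C.$$

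*Proof.* The first claim is the definition of $h_\varepsilon$.

The numerator of $\Phi$ vanishes identically at $\varepsilon=0$. Hence $\Phi=a\cdot\nabla^2v+b$, where $a,b$ are universal functions of $(\omega,\varepsilon,\xi,v,\nabla v)$ that are smooth across $\varepsilon=0$. This bounds $\partial_\varepsilon\Phi$.

By (4) and (5),

$$\Phi(0,u)=-(\Delta+2)v+4-\frac2{|y|}-\frac{2\,y\cdot\omega}{|y|^3},\qquad y=\xi+\omega.\tag{8}$$

Up to $O(|\xi|^2)$ we have $|y|^{-1}=1-\xi\cdot\omega$ and $y\cdot\omega\,|y|^{-3}=1-2\,\xi\cdot\omega$. Thus $D_u\Phi(0,0)=L$.

In general,

$$D_u\Phi\,\dot u=a\cdot\nabla^2\dot v+B\cdot(\dot\xi,\dot v,\nabla\dot v),\qquad B=\partial a\cdot\nabla^2v+\partial b,$$

where $\partial$ differentiates in the arguments $(\xi,v,\nabla v)$. The coefficient $a$ differs from its value at $(\varepsilon,u)=(0,0)$ by at most $C(\varepsilon+\rho)$ in $W^{1,4}$. The same holds for $B$ in $L^4$. The case $k=2$ now follows from $W^{1,4}\subset C^0$, and the case $k=1$ from (6). ∎

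**Lemma 3 (the perturbation).** *If $\|X-\omega\|_{(2)}$ is less than a small absolute constant, then for all $Y\in W^{2,4}(S^2,\mathbb R^3)$,*

$$\|\mathcal E_\lambda(X)\|_{(0)}\le C\theta\varepsilon,\qquad\|D\mathcal E_\lambda(X)Y\|_{(-1)}\le C\theta\varepsilon\,\|Y\|_{(1)}.$$

*Proof.* By density we may assume that $X$ and $Y$ are smooth. Normalize $\|Y\|_{(1)}=1$.

By (3), $P=p(X,n)$ for a function $p$ with $\|p\|_{C^1}\le C\theta\varepsilon$. Hence

$$\|P\|_{(1)}+\|DP(X)Y\|_{(0)}\le C\theta\varepsilon.\tag{9}$$

It remains to compare the mean curvatures in $g$ and $g^\varepsilon$. In either metric write $Y=f\nu+dX(Z)$ and $q=|A|^2+\mathrm{Ric}(\nu,\nu)$. The variation formula for the mean curvature is

$$
\begin{aligned}
DH(X)Y&=-\Delta_\gamma f-qf+Z\cdot\nabla H\\
&=-\gamma^{-1}\cdot\nabla^2f-\beta\cdot\nabla f-qf+Z\cdot\nabla H,
\end{aligned}\tag{10}
$$

where $\beta$ is a linear combination of contractions of $\gamma^{-1}\otimes\gamma^{-1}\otimes\nabla\gamma$.

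Call a quantity *controlled* in a normed space if its versions for $g$ and $g^\varepsilon$ have norm at most $C$ and differ by at most $C\theta\varepsilon$. Bounded multilinear maps preserve this property. By (3), $g\circ X$ is controlled in $W^{1,4}$, while $\Gamma\circ X$ and $\mathrm{Ric}\circ X$ are controlled in $L^\infty$. Consequently:

- $\gamma,\gamma^{-1},f,Z$ are controlled in $W^{1,4}$, being smooth functions of $\omega$, $\nabla X$, $g\circ X$ and $Y$;
- $\beta$ is controlled in $L^4$, and so are $A$ and $H$, by (4);
- $q$ is controlled in $L^2$.

The statement about $H$, together with (9), gives the first estimate. In the last line of (10), the two middle terms are controlled in $L^2$. The first and last terms have the form $a\nabla b$, with $a$ controlled in $W^{1,4}$ and $b$ controlled in $L^4$. By (6), all four terms are controlled in $W^{-1,4}$. With (9), this gives the second estimate. ∎

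## 4. Existence and the foliation

For $u\in\mathcal B$, the two lemmas give

$$\|N(\lambda,u)-Lu\|_{(0)}\le C(\varepsilon+\rho)\|u\|_{(2)}+C\theta,\tag{11}$$

$$\|(D_uN-L)\dot u\|_{(-1)}\le C(\varepsilon+\rho+\theta)\|\dot u\|_{(1)},\tag{12}$$

$$\|\lambda\,\partial_\lambda N\|_{(-1)}\le C(\varepsilon+\theta).\tag{13}$$

For (13), note that $\mathcal E_{t\lambda}(X)=t\,\mathcal E_\lambda(tX)$ by scaling, and that $\lambda\partial_\lambda X=-\varepsilon v\omega$. Therefore

$$\lambda\,\partial_\lambda N=-\varepsilon\,\partial_\varepsilon\Phi+2\varepsilon^{-1}\mathcal E_\lambda(X)+\varepsilon^{-1}D\mathcal E_\lambda(X)(\xi+\omega).$$

**The contraction.** Let $Tu=u-L^{-1}N(\lambda,u)$. Choose $\rho$ small, and then $\varepsilon_0,\theta_0$ small. By (E1), (11) and (12), for $u,u'\in\mathcal B$,

$$\|Tu\|_{(2)}\le\tfrac12\|u\|_{(2)}+C\theta<\rho,\qquad\|Tu-Tu'\|_{(1)}\le\tfrac12\|u-u'\|_{(1)}.$$

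The ball $\mathcal B$ is weakly compact in $W^{2,4}$, hence closed in $W^{1,4}$. By Banach's fixed point theorem, **$N(\lambda,\cdot)$ has exactly one zero $u_\lambda$ in $\mathcal B$.** It lies in the interior of $\mathcal B$, and

$$\|u_\lambda\|_{(2)}\le C\theta.\tag{14}$$

**Dependence on $\lambda$.** The function $v_\lambda\in W^{2,4}\subset C^{1,1/2}$ solves a smooth quasilinear elliptic equation. It is therefore smooth, by [GT, Theorem 9.19] and bootstrapping. So $D_uN(\lambda,u_\lambda)$ is a scalar second-order elliptic operator plus an operator of finite rank, and has index zero. It is injective, because (E1) and (12) give

$$\|\dot u\|_{(1)}\le C\|D_uN\,\dot u\|_{(-1)}.$$

The implicit function theorem in each $W^{k+2,4}$, with uniqueness in $\mathcal B$, shows that $u_\lambda(\omega)$ is smooth in $(\lambda,\omega)$. Differentiate $N(\lambda,u_\lambda)=0$ and apply the last inequality and (13). This gives

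$$\|\lambda\,\partial_\lambda u_\lambda\|_{C^0}\le C\|\lambda\,\partial_\lambda u_\lambda\|_{(1)}\le C(\varepsilon+\theta).\tag{15}$$

**Proof of (ii) and (iii).** Put $\lambda_0=2\lambda_*$ and $h_0=h(\lambda_0)$. In the original coordinates define, for $\lambda\ge\lambda_0$,

$$F(h(\lambda),\omega)=\Psi(\lambda\omega):=\lambda\omega+\lambda\xi_\lambda+m\,v_\lambda(\omega)\,\omega.$$

The radial derivative of $\Psi-\mathrm{id}$ is $\xi_\lambda+\lambda\partial_\lambda\xi_\lambda+\varepsilon(\lambda\partial_\lambda v_\lambda)\omega$. Its tangential derivative is $\varepsilon\nabla(v_\lambda\omega)$. By (14) and (15),

$$|D\Psi-I|\le C(\varepsilon_0+\theta_0)\le\tfrac14 .$$

Any two points of $\{r\ge\lambda_0\}$ are joined within this set by a path of length at most $\pi/2$ times their distance. So $\Psi-\mathrm{id}$ has Lipschitz constant less than 1, and $\Psi$ is a proper smooth embedding. This proves (iii).

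Let $S=\Psi(\{r=\lambda_0\})$. The set $\Psi(\{r>\lambda_0\})$ is connected, unbounded, and both open and closed in $\mathbb R^3\setminus S$. It is therefore the exterior of $S$. Its complement $\bar B$ in $M$ is compact, and is connected because $M$ and $\partial\bar B=S$ are connected. This proves (ii).

We have also proved (i), except for convexity.

## 5. Curvature estimates

Return to the rescaled leaf $X$, and put $\hat y=y/|y|$. By (3) and (14), the metric $\gamma$ is within $C\varepsilon$ of the round metric in $W^{1,4}$, and

$$|y|=1+O(\theta),\qquad n=\hat y+O(\theta),\qquad \nu=\phi^{-2}\hat y+O(\theta).\tag{16}$$

Since $\mathrm{Ric}^\varepsilon=\varepsilon|y|^{-3}\phi^{-2}(g^e-3\hat y\otimes\hat y)$, it follows that

$$|\mathrm{Ric}(\nu,\cdot)^{\top}|+|\mathrm{Scal}|\le C\theta\varepsilon,\qquad\mathrm{Ric}(\nu,\nu)=-2\varepsilon+O(\theta\varepsilon+\varepsilon^2).\tag{17}$$

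The Codazzi equation gives

$$|\operatorname{div}_\gamma\mathring A|\le\tfrac12|dH|+|\mathrm{Ric}(\nu,\cdot)^\top|.$$

Here $dH=-dP$, so (9) and (17) give $\|\operatorname{div}_\gamma\mathring A\|_{(0)}\le C\theta\varepsilon$. Also $\operatorname{tr}_\gamma\mathring A=0$.

Now apply (E2) to $\mathring A$. Replacing the round divergence and trace by those of $\gamma$ costs at most $C\varepsilon\|\mathring A\|_{(1)}$, which is absorbed on the left. Hence

$$\sup|\mathring A|+\|\nabla^\gamma\mathring A\|_{L^2}\le C\|\mathring A\|_{(1)}\le C\theta\varepsilon.\tag{18}$$

Convexity is equivalent to $|\mathring A|^2\le H^2/6$, so (i) follows.

Undo the scaling, using $\theta\varepsilon=\eta/\lambda$. Then (18) says that $\sup|\mathring A|$ and $\|\nabla^\gamma\mathring A\|_{L^2}$ are at most $C\eta\lambda^{-2}$. Since $|\Sigma_h|$ is comparable to $\lambda^2$, this proves (iv).

By (7) and (14), $R=\lambda(1+O(\theta\varepsilon))=\lambda+O(\eta)$. Hence

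$$|H-\bar H|\le|P|+|h(\lambda)-h(R)|\le C\eta R^{-2}.$$

The rest of (v) follows from (16), (17) and the identities

$$\det A=\tfrac14H^2-\tfrac12|\mathring A|^2,\qquad G=\det A-\mathrm{Ric}(\nu,\nu)+\tfrac12\mathrm{Scal}.$$

## 6. Uniqueness

Let $\Sigma$ be as in (vi), and rescale by the $\lambda$ with $h(\lambda)=h$. It suffices to show that $\Sigma$ has the form (7) with $u\in\mathcal B$.

Integrals in this section are Euclidean. The symbol $o(1)$ denotes quantities that tend to zero uniformly as $h\to0$, at a rate depending only on $m,\sigma,\Lambda$.

**Step 1: $\Sigma$ is nearly a unit sphere.** Since $r\ge h^{-2/3}$ and $\lambda\le2/h$, on $\Sigma$ we have

$$\varepsilon/|y|=m/r=o(1),\qquad\varepsilon/|y|^2=m\lambda/r^2=o(1).$$

So $g-g^e$, $\Gamma$ and $K$ are $o(1)$ there, and $H=2+o(1)$. By $\Lambda$-convexity, the principal curvatures lie in $[H/(2\Lambda),H]$. By (4), the Euclidean principal curvatures lie in $[1/(2\Lambda),3]$, and $H^e=2+o(1)$.

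By Hadamard's theorem [Ho], $\Sigma$ bounds a convex body $\Omega$ and the Gauss map $n$ is a diffeomorphism. This map is uniformly bi-Lipschitz, so the area and diameter of $\Sigma$ are bounded in terms of $\Lambda$.

Since the principal curvatures are at most 3, Blaschke's rolling theorem [Sc] gives a ball $B_{1/3}(z)\subset\Omega$. Thus $s:=(y-z)\cdot n\ge\frac13$. The Minkowski formulas $\int sH^e=2\int1$ and $2\int s\det A^e=\int H^e$ give

$$\int_\Sigma s\,|A^e-I|^2=\int_\Sigma(H^e-2)(sH^e-s-1)=o(1).$$

So $d(y-n)=I-A^e$ is $o(1)$ in $L^2$. Being bounded, it is also $o(1)$ in $L^4$. Pull back to $S^2$ by the inverse Gauss map and apply Morrey's inequality. We obtain $y-n=\zeta+o(1)$ for a constant vector $\zeta$.

Let $\xi$ be a maximum point of the potential $U(z)=\int_\Omega|y-z|^{-1}dy$. This potential is uniformly $o(1)$-close to that of $B_1(\zeta)$, which decreases strictly with $|z-\zeta|$. Hence $\xi=\zeta+o(1)$. It follows that

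$$n=y-\xi+o(1),\qquad\Sigma=\{\xi+(1+w)\omega\},\qquad\|w\|_{C^1}=o(1).\tag{19}$$

In polar coordinates about $\xi$, the equation $DU(\xi)=0$ reads $\int_{S^2}w\,\omega=0$.

This step used neither enclosure nor (2).

**Step 2: the centre is near the origin.** Since $0\in\Omega$, we have $|y|\le3$ on $\Sigma$. By (4), the equation $H+P=h_\varepsilon$ gives

$$H^e=Q(y,n)+O\Big(\frac{\varepsilon\,\eta_*(r)}{m|y|^2}\Big),\qquad Q(y,n):=h_\varepsilon\phi^2+2\varepsilon\phi^{-1}\frac{y\cdot n}{|y|^3}.\tag{20}$$

Put $\alpha=y\cdot n/|y|^3$, the density of solid angle. Since $\Omega$ is convex and contains $0$, we have $\alpha\ge0$ and $\int_\Sigma\alpha=4\pi$. Moreover,

$$Q=h_\varepsilon+\varepsilon(2+o(1))\,|y|^{-1}+\varepsilon(2+o(1))\,\alpha.$$

By convexity, $\Sigma\cap B_t(0)$ has area at most $4\pi t^2$. Sum over the shells $2^jr_{\min}\le r<2^{j+1}r_{\min}$, using $r\le6/h$ and the monotonicity of $\eta_*$. This gives $\int_\Sigma|y|^{-1}\le C$ and

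$$\int_\Sigma\frac{\eta_*(r)}{|y|^2}\le C\eta+C\int_{r_{\min}}^{1/h}\eta_*(t)\frac{dt}t\le C(\theta+c_0)m.$$

Multiply (20) by $n/(2\varepsilon)$ and integrate. Since $\int_\Sigma n=\int_\Sigma H^en=0$,

$$\int_\Sigma\big(|y|^{-1}+\alpha\big)\,n=O(\theta+c_0)+o(1).$$

For every constant vector $b$, the field $b/|y|+(b\cdot y)\,y/|y|^3$ is divergence-free away from the origin, and is $O(|y|^{-1})$ near it. Its flux through $\Sigma$ therefore vanishes. This says that $\int_\Sigma|y|^{-1}n=-\int_\Sigma\alpha\,y$, so

$$\int_\Sigma\big(|y|^{-1}+\alpha\big)\,n=\int_\Sigma\alpha\,(n-y).\tag{21}$$

By (19), the right side is $-4\pi\xi+o(1)$. Hence $|\xi|\le C(\theta+c_0)+o(1)$.

**Step 3: conclusion.** We now have $|y-\omega|+|n-\omega|\le|\xi|+o(1)$, which is small. Also $Q(\omega,\omega)=2$, and $|DQ|\le C\varepsilon$ near $(\omega,\omega)$. So (20) gives

$$|H^e-2|\le C\varepsilon\,(\theta+c_0+o(1)).$$

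Since $\int w\,\omega=0$, we have $Lw=-(\Delta+2)w$. By (5) and (E1),

$$\|w\|_{(2)}\le C\varepsilon\,(\theta+c_0+o(1))+o(1)\|w\|_{(2)}.$$

Thus $u=\xi\cdot\omega+w/\varepsilon$ satisfies $\|u\|_{(2)}\le C(\theta+c_0)+o(1)$. This is less than $\rho$ if $\theta_0$, $c_0$ and then $h_1$ are small. As $N(\lambda,u)=0$, we conclude that $u=u_\lambda$. The proof of Theorem 1 is complete. ∎

**Metzger's Theorem 6.5.** That theorem concerns $\Lambda$-convex solutions whose area radius $R(\Sigma)$ satisfies $R(\Sigma)\le C_1r_{\min}$ and $hR(\Sigma)\ge1/C_2$. It also requires the norm of the Euclidean barycentre to be at most the Euclidean area radius. It asserts uniqueness when $\eta$ and $h$ are small, with thresholds that may depend on $\Lambda,C_1,C_2$.

For such a surface, $h\,r_{\min}\ge1/(C_1C_2)$. So $r_{\min}\ge h^{-2/3}$ for small $h$, and (2) holds for small $\eta$. By Step 1, the barycentre condition gives $|\xi|\le1+o(1)$. Since $|y|\ge1/(2C_1C_2)$ on $\Sigma$, (19) forces $0\in\Omega$. So (vi) applies.

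## 7. The printed uniqueness clause is false

This section is not needed for Theorem 1.

**Proposition 4.** *Let $0<\kappa<3$, and take $g=g^S$ and $K=\frac12\kappa m\,r^{-2}g^S$ on $\{r>m\}$, extended smoothly to $\mathbb R^3$. These data satisfy (1) with $\delta=0$ and $\eta=C\kappa m$. Near infinity they admit two different foliations by convex surfaces with $H+P=h$ that enclose $B_{h^{-2/3}}(0)$.*

*Proof.* On every surface $P=\kappa m\,r^{-2}$. So the centred coordinate spheres form one such foliation.

For the second, use (7) with $u$ invariant under rotations about the third axis. Then $\xi=t\mathbf e_3$, and we allow any $t\in(0,1)$ and $v$ of any size. The equation is

$$\Phi(\varepsilon,u)+\kappa|X|^{-2}=0.$$

As in Lemma 2, its left side is smooth across $\varepsilon=0$, as a map $W^{3,4}\to W^{1,4}$. By (8), at $\varepsilon=0$ the equation reads

$$(\Delta+2)v=f_t:=4-\frac2{|y|}-\frac{2\,y\cdot\omega}{|y|^3}+\frac\kappa{|y|^2},\qquad y=t\mathbf e_3+\omega.$$

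This is solvable exactly when $\int f_t\,\omega_3=0$. Apply (21) to the unit sphere centred at $t\mathbf e_3$, on which $n-y=-t\mathbf e_3$. We find

$$\int_{S^2}f_t\,\omega_3=8\pi t+2\pi\kappa\int_{-1}^1\frac{s\,ds}{1+t^2+2ts}=2\pi t\,\big(4-\kappa J(t)\big),$$

where

$$J(t)=\frac{(1+t^2)\operatorname{artanh}t-t}{t^3}=\sum_{j\ge0}\Big(\frac1{2j+1}+\frac1{2j+3}\Big)t^{2j}.$$

On $(0,1)$ the function $J$ increases from $4/3$ to $\infty$, with $J'>0$. Let $t_*$ solve $\kappa J(t_*)=4$. This gives a solution at $\varepsilon=0$.

The linearization there is $(\dot t,\dot v)\mapsto-(\Delta+2)\dot v+\dot t\,\partial_tf_t$. It is invertible on axisymmetric functions, because

$$\int_{S^2}\partial_tf_t\big|_{t=t_*}\,\omega_3=-2\pi\kappa t_*J'(t_*)\ne0.$$

The implicit function theorem gives a smooth curve of solutions for small $\varepsilon$. The surfaces are smooth by elliptic regularity. As $\varepsilon\to0$ they converge in $C^2$ to the unit sphere centred at $t_*\mathbf e_3$. So they are convex, they enclose the origin, they are not centred spheres, and $h\,r_{\min}\to2(1-t_*)>0$.

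The corresponding map $\Psi$ is $x+t_*|x|\mathbf e_3$ plus a term whose derivative tends to zero at infinity. Far out, $\Psi-\mathrm{id}$ therefore has Lipschitz constant less than 1. As in Section 4, the surfaces foliate a neighbourhood of infinity. ∎

Finally, $J(t)=-\log(1-t)+O(1)$ as $t\to1$. So for small $\kappa$ and small $h$, the off-centre leaves satisfy

$$\log\frac1{h\,r_{\min}}=\frac4\kappa+O(1).$$

Since $\eta_*\le C\kappa m$, the integral in (2) is at most $Cm$ on these leaves, with $C$ independent of $\kappa$. Thus (vi) fails if $c_0$ is replaced by a large absolute constant, however small $\theta_0$ is.

## References

[BE] S. Brendle and M. Eichmair, *Large outlying stable constant mean curvature spheres in initial data sets*, Invent. Math. 197 (2014); arXiv:1303.3545.

[CK] D. Christodoulou and S. Klainerman, *The Global Nonlinear Stability of the Minkowski Space*, Princeton University Press, 1993.

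[CM] C. Cederbaum and J. Metzger, *Geometrically defined asymptotic coordinates in General Relativity*, arXiv:2604.07168.

[EK] M. Eichmair and T. Koerber, *Foliations of asymptotically flat manifolds by stable constant mean curvature spheres*, arXiv:2201.12081.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer.

[Ho] H. Hopf, *Differential Geometry in the Large*, Lecture Notes in Math. 1000, Springer.

[HY] G. Huisken and S.-T. Yau, *Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature*, Invent. Math. 124 (1996), 281–311.

[Ka] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205.

[Me] J. Metzger, *Foliations of asymptotically flat 3-manifolds by 2-surfaces of prescribed mean curvature*, J. Differential Geom. 77 (2007), 201–236; arXiv:math/0410413.

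[Ne] C. Nerz, *Foliations by spheres with constant expansion for isolated systems without asymptotic symmetry*, arXiv:1501.02197.

[Sc] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, Cambridge University Press.

[Ta] M. Taylor, *Partial Differential Equations III*, Springer.

[Ye] R. Ye, *Foliation by constant mean curvature spheres on asymptotically flat manifolds*, in Geometric Analysis and the Calculus of Variations, International Press, 1996; arXiv:dg-ga/9709020.
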